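\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\RR{\mathbb{R}}
\newcommand\bA{\mathbf{A}}
\newcommand\bp{\mathbf{p}}
\newcommand\bx{\mathbf{x}}
\newcommand\by{\mathbf{y}}
\newcommand\bga{\boldsymbol{\gamma}}
\newcommand\bchi{\boldsymbol{\chi}}
\newcommand\fc{\mathfrak{c}}
\newcommand\fe{\mathfrak{e}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fV{\mathfrak{V}}
\newcommand\su{\mathfrak{su}}
\newcommand\sB{\mathcal{B}}
\newcommand\sS{\mathcal{S}}
\newcommand\sT{\mathcal{T}}
\newcommand\sU{\mathcal{U}}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\newcommand\Gl{\mathrm{Gl}^+}
\newcommand\barGl{\overline{\mathrm{Gl}}{}^+}
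\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}

\begin{document}

\title[Continuity of instanton gluing maps]
{Continuity of instanton gluing maps by compactness and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Feehan and Leness that Taubes'
gluing maps for anti-self-dual connections, and their obstruction sections,
extend continuously to the Uhlenbeck closure of the gluing data. Small
solutions of the extended anti-self-dual equation are locally precompact,
and they are unique even when point singularities are allowed. These two
facts yield both the existence and the continuity of the gluing map, with no
estimate for the difference of solutions on different bundles.
\end{abstract}

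\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\label{sec:Intro}

The gauge-theoretic approach to the wall-crossing conjecture of Kotschick and
Morgan \cite{KoM} requires models for the moduli space of anti-self-dual
connections near the lower levels of its Uhlenbeck compactification. Taubes'
gluing maps \cite{TauSelfDual}, \cite{TauIndef}, \cite{TauStable} are the
natural candidates, but one must know that they remain continuous as scales
vanish, gluing points collide and the attached instantons themselves bubble.
A statement of this kind appears in \cite[\S 3.4]{FrM}, and the general
result is the main theorem of Feehan and Leness \cite[Theorem 1.1]{FL}. They
prove it by estimating the difference between solutions on different bundles.
In this article we prove it by passing to a limit and identifying that limit.

\subsection{Statement of results}
Let $X$ be a closed, connected, oriented, smooth four-manifold with a smooth
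metric $g_0$. Let $C\subset\GL(T^*X)$ be a compact, connected, smooth
submanifold with boundary which contains the identity. We regard $C$ as the
family of metrics $g=f(g_0)$, $f\in C$. Let $E$ be a Hermitian bundle of rank
two with $c_1(E)=w$ and $c_2(E)-c_1(E)^2/4=\kappa\geq1$, and put
$\fg_E=\su(E)$. As usual, $\sB^w_\kappa$ is the space of gauge classes of
connections, $\sB^{w,*}_\kappa$ its irreducible part,
$M^w_\kappa(X,C)\subset\sB^w_\kappa\times C$ the parameterized moduli space,
and $\bar M^w_\kappa(X,C)$ its closure in the space of ideal connections,
\[
\bar\sB^w_\kappa\times C,\qquad
\bar\sB^w_\kappa=\bigcup_{j=0}^{\lfloor\kappa\rfloor}
\sB^w_{\kappa-j}\times\Sym^j(X).
\]
Given a connection $A$ and a metric $g$, let
$\mu_1(A)\leq\mu_2(A)\leq\cdots$ be the eigenvalues of $D_A=d_A^+d_A^*$ on
$\Lambda^+\otimes\fg_E$, and set $\mu_0(A)=0$. The space
$\Gl=\mathrm{Gl}^{w,+}_\kappa(X,\sU_0,\Sigma,\lambda_0)$ of gluing data and
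its closure
$\barGl=\overline{\mathrm{Gl}}{}^{w,+}_\kappa(X,\bar\sU_0,\bar\Sigma,\lambda_0)$
are those of \cite{FL}; we recall them in \S\ref{subsec:Data}.

\begin{thm}
\label{thm:Main}
Let $1\leq\ell\leq\lfloor\kappa\rfloor$, let $\Sigma\subset\Sym^\ell(X)$ be a
smooth stratum, let $[A_0]\in M^w_{\kappa-\ell}(X,g_0)$ and put
$n=\dim H^2_{A_0}$. Choose $\mu\in(0,\mu_{n+1}(A_0))$. Let
$\sU_0\subset M^w_{\kappa-\ell}(X,C)$ be an open neighborhood of $[A_0,g_0]$
with compact closure on which $\mu_n<\mu<\mu_{n+1}$; every sufficiently small
neighborhood qualifies. Then the following hold for small enough
$\lambda_0>0$.
\begin{enumerate}
\item The gluing map $\bga:\Gl\to\sB^{w,*}_\kappa\times C$ is defined and
smooth, and it extends to a continuous map
$\bga:\barGl\to\bar\sB^w_\kappa\times C$.
\item There is an open set $\sU\subset\bar\sB^w_\kappa\times C$, containing
$[A_0]\times\Sym^\ell(X)\times\{g_0\}$ and the image of $\bga$, which carries
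a continuous vector bundle $\fV$ of rank $n$ with a continuous section $\fs$.
Both are smooth over $\sU\cap(\sB^{w,*}_\kappa\times C)$. Thus the obstruction
section $\bchi=\bga^*\fs$ of $\bga^*\fV$ is smooth on $\Gl$ and continuous on
$\barGl$.
\item For $\bp\in\barGl$, one has $\bchi(\bp)=0$ if and only if the ideal
connection $\bga(\bp)$ is anti-self-dual. In particular, $\bga$ maps the zero
set of $\bchi$ in $\Gl$, and the closure of that set, into
$\bar M^w_\kappa(X,C)\cap\sU$.
\end{enumerate}
\end{thm}

\begin{rmk}
Theorem \ref{thm:Main} contains \cite[Theorem 1.1]{FL}. The hypotheses made
there that the metric be generic and that $w$ exclude flat connections are not
needed. Two points of the statement require comment.

First, as in \cite{FL}, bundles and smooth maps are understood equivariantly
at reducible connections. The precise meaning is given in
\S\ref{subsec:Data} and \S\ref{subsec:Bundle}.

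Second, our $\lambda_0$ depends on the background family, as does the constant
in the proof of \cite[Proposition 5.10]{FL} and in \cite[Theorem 1.1]{FL3}.
The statement in \cite{FL} has a constant depending only on $X,g_0,\kappa$.
That form follows by precomposing $\bga$ with multiplication of all scales by
a fixed small factor. This operation preserves the constraints
\eqref{eq:Constraint} on the data and all three conclusions, and it allows
$\lambda_0$ to be prescribed arbitrarily.
\end{rmk}

The gluing map is a splicing map followed by Taubes' deformation, and most of
the work concerns the latter. Write $\|\cdot\|_p$ for the $L^p$ norm and put
\[
\|\xi\|_\sharp=\sup_{x\in X}\int_X\frac{|\xi|(y)}{\dist(x,y)^2}\,dV(y),
\qquad
\|v\|_A=\|v\|_\infty+\bigl\||\nabla_Av|^2\bigr\|_\sharp^{1/2}.
\]
Fix $\mu>0$ and $n\geq0$. Let $V_A$ be the span of the eigensections of $D_A$
with eigenvalue below $\mu$, and $\Pi_A$ the $L^2$ projection onto $V_A$.
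Given positive constants $\eps_0$ and $\eps$, call $(A,g)$, or an ideal
connection $[A,\bx,g]$, \emph{admissible} if
\begin{equation}
\label{eq:Admissible}
\mu_n(A)<\mu<\mu_{n+1}(A),\qquad\|F_A^+\|_2<\eps_0,\qquad
\|F_A^+\|_\sharp<\eps.
\end{equation}

\begin{thm}
\label{thm:Deform}
There are positive constants $\eps_0,\eps,\delta,K$, depending only on
$X,g_0,C,\mu,n$, for which the following hold.
\begin{enumerate}
\item For each admissible pair $(A,g)$ of class $L^2_k$, $k\geq4$, there is a
unique $v=v(A)\in L^2_{k+1}(\Lambda^+\otimes\fg_E)$ such that
\[
v\perp V_A,\qquad F^+(A+d_A^*v)\in V_A,\qquad\|v\|_A\leq\delta.
\]
It depends smoothly and gauge-equivariantly on $(A,g)$, and
\begin{equation}
\label{eq:DeformBound}
\|v\|_A+\|F^+(A+d_A^*v)\|_\infty\leq K\|F_A^+\|_\sharp.
\end{equation}
\item Put $\sT[A,\bx,g]=[A+d_A^*v(A),\bx,g]$. If admissible ideal connections
$\bA_\alpha$ converge in charge to an admissible $\bA$, then
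$\sT\bA_\alpha\to\sT\bA$ in the Uhlenbeck topology.
\end{enumerate}
\end{thm}

Convergence in charge (Definition \ref{defn:Convergence}) is weaker than
Uhlenbeck convergence. It is the kind of convergence that splicing provides.

\subsection{Outline}
After fixing conventions in \S\ref{sec:Prelim}, we define the splicing map in
\S\ref{sec:Splicing} and bound its error. The uniform bound on instanton
curvature needed there comes from Hardy's inequality; this replaces the
bubble-tree induction of \cite[Lemma 5.9]{FL}. Section \ref{sec:Regularity}
contains the only non-linear local estimate that we use. In
\S\ref{sec:Eigenvalue} we prove by a compactness argument that eigenvalues and
eigensections converge, and we construct $\fV$ and $\fs$. No rates of
convergence are needed. In \S\ref{sec:Existence} we prove uniqueness and
compactness for small solutions and deduce existence. Since the norm
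$\|\cdot\|_A$ involves only first derivatives, the global $L^2_2$ estimates of
\cite[\S 7]{FL} play no part. In \S\ref{sec:Continuity} the same two facts
give continuity, in place of the comparison estimates of \cite[\S 8]{FL}.

We assume standard linear elliptic theory \cite{GT} and the foundations of
gauge theory \cite{DK}, \cite{FU}, including Uhlenbeck's compactness and
small-energy theorems. No result of \cite{FL} and no gluing theorem is used.

\subsection{Related articles}
The splicing construction, the spectral cut-off, the norm $\|\cdot\|_\sharp$
and the Green's function method of Lemma \ref{lem:Green} are due to Taubes
\cite{TauSelfDual}, \cite{TauIndef}, \cite{TauStable}; see also the accounts
of Donaldson \cite{DonApprox} and Feehan \cite{FeehanSlice}. We extend that
method to sections with point singularities.

Lemma \ref{lem:Hardy} uses a non-sharp form of the refined Kato inequality of
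R\aa de \cite{Rade}. The resulting differential inequality for $|F|^{1/2}$ is
exploited by Gursky, Kelleher and Streets \cite{GKS}, and related
Lorentz-space bounds for the curvature occur in Rivi\`ere's analysis of necks
\cite{Riviere}. Lemma \ref{lem:Interior} is a small-oscillation estimate of
classical type; compare \cite{LU}. Proposition \ref{prop:Spectrum} is a
qualitative form of \cite[Theorem 6.1]{FL} (see also \cite{FeehanGap}), proved
in the manner customary for domains with small holes \cite{RT}. Chern--Simons
forms are used to control multiplicities in \cite[\S 4.4]{DK} and in
\cite{FL}.

Among later treatments of gluing, Chen \cite{Chen} works with the bubble-tree
compactification and assumes that $H^2_A=0$. Feehan and Leness
\cite{FLCorners} use Banach manifolds with boundary to construct $C^1$ charts
for a single bubble, which varies near a fixed instanton. We know of no proof
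of Theorem \ref{thm:Main} in its full generality other than that of
\cite{FL}. Like \cite[Theorem 1.1]{FL}, it does not assert that $\bga$ is an
embedding or that its image covers an open subset of the moduli space.

\section{Ideal connections and their limits}
\label{sec:Prelim}

\subsection{Preliminaries}
Connections are of class $L^2_k$ with $k\geq4$ and induce a fixed connection
on $\det E$. Bundle isomorphisms are unitary, of class $L^2_{k+1}$ and of
determinant one. Recall that $L^2_{k-1}\subset C^0$. We write $\fg_E$ for the
adjoint bundle on any level, $F_A$ for the trace-free curvature, and
$|\xi|^2=-\tr\xi^2$. The elements of $C$ identify the bundles $\Lambda^+$, and
the orthonormal frame bundles, of the various metrics, and we usually omit $g$
from the notation. The letter $c$ denotes constants depending only on
$X,g_0,C$. The scalar Laplacian is $\Delta=d^*d$.

The Weitzenb\"ock formula \cite[(6.26)]{FU} reads
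\begin{equation}
\label{eq:Weitzenbock}
2D_A=\nabla_A^*\nabla_A+\mathcal R_g+\{F_A^+,\cdot\},
\end{equation}
where $\mathcal R_g$ is a bundle endomorphism determined by the Riemann
curvature and the bracket is pointwise bilinear. The component $F_A^-$ does
not occur. Since $\dist(x,\cdot)^{-2}$ has a positive lower bound and is
bounded in $L^{4/3}$,
\begin{equation}
\label{eq:Norms}
\|\xi\|_1\leq c\|\xi\|_\sharp,\qquad
\|\xi\|_\sharp\leq c\|\xi\|_4\leq c\|\xi\|_2^{1/2}\|\xi\|_\infty^{1/2}.
\end{equation}

For a finite set $S\subset X$, let $\beta_r:X\to[0,1]$ vanish within distance
$r$ of $S$ and equal one beyond distance $2r$, with $|d\beta_r|=O(r^{-1})$ and
$|\nabla d\beta_r|=O(r^{-2})$. Suppose that a section $u\in L^4$ has
$\nabla_Au\in L^2(X\setminus S)$. Then $\|u\,d\beta_r\|_2\to0$ by H\"older's
inequality, because $d\beta_r$ is bounded in $L^4$ and has shrinking support.
Hence
\begin{equation}
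\label{eq:Cutoff}
u\in L^2_1(X)\quad\text{and}\quad\beta_ru\to u\text{ in }L^2_1(X).
\end{equation}
In particular, sections vanishing near $S$ are dense in $L^2_1(X)$.

\subsection{Convergence of energy and convergence of charge}
An ideal connection $\bA=[A,\bx,g]$ has an energy measure and a signed charge
measure,
\[
\fe(\bA)=|F_A|^2dV+8\pi^2\delta_\bx,\qquad
\fc(\bA)=\tr(F_A\wedge F_A)+8\pi^2\delta_\bx,
\]
where $\delta_\bx=\sum_{x\in\bx}\delta_x$. By the Chern--Weil formula,
\begin{equation}
\label{eq:ChernWeil}
\fe(\bA)=\fc(\bA)+2|F_A^+|^2dV,\qquad\int_X\fc(\bA)=8\pi^2\kappa.
\end{equation}

\begin{defn}
\label{defn:Convergence}
Pairs $(A_\alpha,g_\alpha)$ \emph{converge to $(A,g)$ away from} a finite set
$S$ if $g_\alpha\to g$ and there are bundle isomorphisms over $X\setminus S$
under which $A_\alpha\to A$ in $L^2_{k,\loc}(X\setminus S)$.

Let $\bA_\alpha=[A_\alpha,\bx_\alpha,g_\alpha]$ and $\bA=[A,\bx,g]$, and
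suppose that $(A_\alpha,g_\alpha)\to(A,g)$ away from $\bx$. Then
$\bA_\alpha\to\bA$ \emph{in the Uhlenbeck topology} if
$\fe(\bA_\alpha)\to\fe(\bA)$ in the weak-$*$ sense. We say that
$\bA_\alpha\to\bA$ \emph{in charge} if
$\int\phi\,\fc(\bA_\alpha)\to\int\phi\,\fc(\bA)$ for every smooth function
$\phi$ which is constant near each point of $\bx$.
\end{defn}

It suffices to give the isomorphisms outside balls shrinking to $S$, since
they then extend radially. We fix them and use them without further mention.

\begin{lem}
\label{lem:Criterion}
One has $\bA_\alpha\to\bA$ in the Uhlenbeck topology if and only if
$\bA_\alpha\to\bA$ in charge and $\|F^+_{A_\alpha}\|_2\to\|F_A^+\|_2$.
\end{lem}

\begin{proof}
Under either hypothesis, \eqref{eq:ChernWeil} shows that both the total
energies and the norms $\|F^+_{A_\alpha}\|_2$ converge. The densities
$|F^+_{A_\alpha}|^2dV$ converge pointwise off $\bx$, and so in $L^1$ by
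Scheff\'e's lemma. Thus $\int\phi\,\fe(\bA_\alpha)$ has the required limit
exactly when $\int\phi\,\fc(\bA_\alpha)$ does. Finally, the functions $\phi$
of Definition \ref{defn:Convergence} are dense in $C^0(X)$, and the measures
$\fe(\bA_\alpha)$ are positive with bounded mass.
\end{proof}

\section{Splicing ideal connections}
\label{sec:Splicing}

\subsection{The space of gluing data}
\label{subsec:Data}
Identify $S^4$ with $\RR^4\cup\{\infty\}$. Let $Z_j$ be the manifold of gauge
classes $[I,q]$, where $I$ is an anti-self-dual $\SU(2)$ connection of charge
$j$ on $S^4$, $q$ is a frame for its adjoint bundle at $\infty$, and the
probability measure $|F_I|^2d^4y/8\pi^2j$ has mean zero and second moment one.
Chebychev's inequality gives
\begin{equation}
\label{eq:Chebychev}
\fe\bigl(\{R<|y|\leq\infty\}\bigr)\leq8\pi^2jR^{-2}
\end{equation}
for the energy measure, and this bound passes to weak-$*$ limits. There is
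therefore no bubbling near $\infty$, and by Uhlenbeck's theorem
\cite[Theorem 4.4.3]{DK} the space $Z_j$ has compact closure $\bar Z_j$ among
framed ideal instantons $[I,\by,q]$.

Let $\Sigma$ correspond to the partition $\ell=\kappa_1+\cdots+\kappa_m$. A
\emph{gluing datum} consists of a pair $(A,g)$ representing a point of
$\bar\sU_0$ and, for $1\leq i\leq m$,
\begin{itemize}
\item a point $x_i\in X$, with oriented orthonormal frames $f_i$ for $TX$ and
$p_i$ for the adjoint bundle at $x_i$;
\item a point $(\lambda_i,[I_i,\by_i,q_i])$ of the cone
$\bigl([0,\lambda_0)\times\bar Z_{\kappa_i}\bigr)/
\bigl(\{0\}\times\bar Z_{\kappa_i}\bigr)$.
\end{itemize}
These are subject to
\begin{equation}
\label{eq:Constraint}
8\sqrt{\lambda_i}+8\sqrt{\lambda_j}\leq\dist(x_i,x_j),\qquad i\neq j.
\end{equation}
The space $\barGl$ is the quotient of the space of data by the gauge group, by
the diagonal actions of $\SO(3)$ on $(p_i,q_i)$ and of $\SO(4)$ on
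$(f_i,I_i,\by_i)$, and by permutations of indices with equal $\kappa_i$. It is
first countable, and convergent sequences have convergent representatives. By
elliptic regularity the connections in these representatives may be taken to
be smooth and to converge smoothly away from the ideal points.

The subset $\Gl$ is defined by requiring $[A,g]\in\sU_0$, $\lambda_i>0$,
$\by_i=\emptyset$ and strict inequality in \eqref{eq:Constraint}. It is
singular where $\sU_0$ is. A Kuranishi chart presents $\sU_0$ locally as the
quotient, by a stabilizer, of a subset of a finite-dimensional manifold of
smooth pairs $(A,g)$. A map on $\Gl$ is \emph{smooth} if it is locally induced
by a smooth equivariant map in which $(A,g)$ ranges over such a manifold.

\subsection{Curvature estimates for instantons}
An anti-self-dual connection with sufficiently small energy on the unit ball
has uniformly bounded curvature on the ball of half the radius
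\cite[Theorem 2.3.8]{DK}. By \eqref{eq:Chebychev}, this applies on a fixed
ball about $\infty$ in the quaternionic coordinate $z=y^{-1}$. In the radial
gauge $\tau$ at $\infty$ determined by $q$, the connection form is then
$O(|z|)$. Returning to the coordinate $y$, we obtain constants
$R_0>\sqrt\ell$ and $K$, depending only on $\ell$, such that
\begin{equation}
\label{eq:Decay}
|F_I|\leq K|y|^{-4},\qquad|\tau^*I|\leq K|y|^{-3}\qquad(|y|\geq R_0)
\end{equation}
for all points of $\bar Z_j$, $j\leq\ell$. The ideal points lie in
$\{|y|\leq\sqrt\ell\}$. In that region the curvature can concentrate at many
scales, and we use the following bound instead.

\begin{lem}
\label{lem:Hardy}
Every anti-self-dual $\SU(2)$ connection of finite energy on $\RR^4$, with
curvature $F$, satisfies
\[
\sup_{z\in\RR^4}\int_{\RR^4}\frac{|F|}{|y-z|^2}\,d^4y
\leq c\int_{\RR^4}|F|^2\,d^4y.
\]
\end{lem}

\begin{proof}
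Anti-self-dual forms $\omega$ obey
$|dy^i\wedge\omega|^2=\frac12|\omega|^2$. The Bianchi identity
$\sum_idy^i\wedge\nabla_iF=0$ therefore gives
$|\nabla_1F|\leq\sum_{i>1}|\nabla_iF|$, and so
$|\nabla_1F|^2\leq\frac34|\nabla F|^2$. Put $h=(|F|^2+t^2)^{1/2}$ with $t>0$.
Taking the first axis along $dh$ at a given point, we find that
$|dh|^2\leq\frac34|\nabla F|^2$.

Since $F$ is closed and coclosed, $|\nabla^*\nabla F|\leq c|F|^2$ by the
Weitzenb\"ock formula. Hence
\[
h\Delta h=|dh|^2-|\nabla F|^2+\langle\nabla^*\nabla F,F\rangle
\leq-\tfrac13|dh|^2+c|F|^3.
\]
Set $u=\sqrt h-\sqrt t$, so that $0\leq u\leq|F|^{1/2}$. Division by $h$
yields
\[
\Delta(h-t)+\tfrac43|du|^2\leq c|F|^2.
\]
Integrate against $\phi(y/R)$, where $\phi:\RR^4\to[0,1]$ is smooth, compactly
supported and equal to one on the unit ball. As $0\leq h-t\leq|F|$, the first
term contributes at most $c\|F\|_{L^2(|y|\geq R)}$ in absolute value. Letting
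$R\to\infty$ gives $\int|du|^2\leq c\int|F|^2$. Hardy's inequality,
$\int u^2|y-z|^{-2}\leq\int|du|^2$, applies because $u\in L^4(\RR^4)$. Now let
$t\to0$ and use Fatou's lemma.
\end{proof}

\subsection{The splicing map}
Fix a smooth $\psi:\RR\to[0,1]$ with $\psi=0$ on $(-\infty,\frac12]$ and
$\psi=1$ on $[1,\infty)$. Take $\lambda_0$ so small that
$4R_0\sqrt{\lambda_0}<1$ and $16\sqrt{\lambda_0}$ is less than the injectivity
radius of each metric in $C$.

Given a datum $\bp$, consider the disjoint balls
$B_i=B(x_i,4\sqrt{\lambda_i})$ with $\lambda_i>0$. On $B_i$ let $y$ be the
normal coordinates given by $f_i$, let $r=|y|$, and let $\sigma_i$ be the
radial gauge for $A$ given by $p_i$. Let $J_i$ be the pull-back of $I_i$ by
$y\mapsto y/\lambda_i$, with its radial gauge $\tau_i$ at infinity. Join the
bundles by identifying $\sigma_i$ with $\tau_i$. Define $A'$ to be $A$ outside
the balls $B_i$, to be $J_i$ where $r\leq\sqrt{\lambda_i}/4$, and to have
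connection form
\begin{equation}
\label{eq:Splice}
\psi\Bigl(\frac{r}{4\sqrt{\lambda_i}}\Bigr)\sigma_i^*A
+\Bigl(1-\psi\Bigl(\frac{2r}{\sqrt{\lambda_i}}\Bigr)\Bigr)\tau_i^*J_i
\end{equation}
on the annulus $\sqrt{\lambda_i}/4\leq r\leq4\sqrt{\lambda_i}$. Let $\bx$
consist of the points $\lambda_i\by_i\subset B_i$ for $\lambda_i>0$, and of
$\kappa_i$ copies of $x_i$ for $\lambda_i=0$. The ideal connection
$\bga'(\bp)=[A',\bx,g]$ depends only on the class of $\bp$ in $\barGl$.

\begin{prop}
\label{prop:Splice}
The map $\bga'$ is smooth on $\Gl$. If $\bp_\alpha\to\bp$ in $\barGl$, then
$\bga'(\bp_\alpha)\to\bga'(\bp)$ in charge. There is a constant $K$,
independent of $\bp$ and $\lambda_0$, such that
\begin{equation}
\label{eq:Error}
\|F_{A'}^+\|_\sharp+\|F_{A'}^+\|_2\leq K\max_i\lambda_i.
\end{equation}
\end{prop}

\begin{proof}
In a smooth family of data with positive scales, the charts, radial gauges and
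cut-off functions all vary smoothly. This gives the first assertion.

The curvature $F_A$ is uniformly bounded, since $\bar\sU_0$ is compact. By
this and \eqref{eq:Decay}, the forms $\sigma_i^*A$ and $\tau_i^*J_i$ are
$O(\lambda_i^{1/2})$ on the $i$th annulus and their curvatures are $O(1)$. The
cut-off functions have derivatives $O(\lambda_i^{-1/2})$, so $|F_{A'}|\leq K$
on the annulus. On the inner ball, $J_i$ is anti-self-dual for the Euclidean
metric, which differs from $g$ by $O(r^2)=O(\lambda_i)$. Therefore
\[
|F_{A'}^+|\leq K\sum_i\mathbf 1_{B_i}\bigl(1+\lambda_i|F_{J_i}|\bigr).
\]
Both norms of $\mathbf 1_{B_i}$ are $O(\lambda_i)$. Both norms of
$\mathbf 1_{B_i}F_{J_i}$ are $O(1)$, by the energy bound and Lemma
\ref{lem:Hardy}. Here we use that distances on the doubled ball are comparable
to Euclidean ones, while $\dist(x,\cdot)\geq\dist(x_i,\cdot)$ on $B_i$ for $x$
outside it. This proves \eqref{eq:Error}.

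Now let $\bp_\alpha\to\bp$ and choose convergent representatives. Suppose that
the limiting scale $\lambda_i$ is positive. Then the ingredients of
\eqref{eq:Splice} and the clutching functions converge smoothly, as do the
instantons away from $\by_i$. So $A'_\alpha\to A'$ near $\bar B_i$, away from
$\bx$. On the inner ball the charge measure does not involve $g$ and is the
energy measure of the rescaled ideal instanton, so it converges too.

Suppose instead that $\lambda_{i,\alpha}\to0$. The $i$th ball, understood as
the point $x_{i,\alpha}$ if the scale is zero, then shrinks to $x_i\in\bx$.
A given test function $\phi$ is eventually constant on it. Its total charge
tends to $8\pi^2\kappa_i$, by \eqref{eq:Chebychev} and the curvature bound on
the annulus. Outside all the balls, $A'_\alpha$ is the background connection,
which converges smoothly. Adding these contributions gives convergence in
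charge.
\end{proof}

\begin{rmk}
We do not claim that $\bga'$ is continuous in the Uhlenbeck topology. An
instanton may bubble at a point of $B_i$ where $g$ is not conformal to the
Euclidean metric, and then a small amount of $|F_{A'}^+|^2$ can concentrate
there. The deformation $\sT$ removes this excess.
\end{rmk}

\section{Interior regularity for solutions of small amplitude}
\label{sec:Regularity}

Put $Q_A(u,v)=\frac12(d_A^*u\wedge d_A^*v+d_A^*v\wedge d_A^*u)^+$, so that
\[
F^+(A+d_A^*v)=F_A^++D_Av+Q_A(v,v),\qquad
|Q_A(u,v)|\leq c|\nabla_Au||\nabla_Av|.
\]

\begin{lem}
\label{lem:Interior}
There is a constant $\delta_0>0$, depending only on $X,g_0,C$, such that the
following holds. Let $\Omega\subset X$ be open. Suppose that $g_\alpha\to g$,
that $A_\alpha$ converges in $L^2_{k,\loc}(\Omega)$, and that $\xi_\alpha$
converges in $L^2_{k-1,\loc}(\Omega)$. If
$v_\alpha\in L^2_{k+1,\loc}(\Omega)$ satisfy
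\[
D_{A_\alpha}v_\alpha+Q_{A_\alpha}(v_\alpha,v_\alpha)=\xi_\alpha,\qquad
|v_\alpha|\leq\delta_0,
\]
then a subsequence of $v_\alpha$ converges in $L^2_{k+1,\loc}(\Omega)$.
\end{lem}

\begin{proof}
Work in orthonormal frames over a $g$-normal coordinate ball. If the ball is
small and $\alpha$ is large, then $g_\alpha^{ij}$ is close to the identity,
and the Calder\'on--Zygmund inequality gives
$\|\partial^2u\|_8\leq c\|g_\alpha^{ij}\partial_i\partial_ju\|_8$ for
compactly supported $u$. The equation for $v=v_\alpha$ has the form
\begin{equation}
\label{eq:Local}
g_\alpha^{ij}\partial_i\partial_jv=P_\alpha(v,\partial v).
\end{equation}
Here $P_\alpha$ is a quadratic polynomial whose coefficients converge in
$L^2_{k-1}\subset C^0$, and the coefficients of $\partial v\otimes\partial v$
do not involve the connection. Thus
$|P_\alpha(v,\partial v)|\leq c|\partial v|^2+M$. In this proof $M$ denotes
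constants which may depend on the sequence and on our local choices, but not
on $\alpha$.

Let $\beta$ be a cut-off function supported in the ball, and set
$N=\|\beta\,\partial v\|_{16}$ and $H=\|\beta^2\partial^2v\|_8$. The
Calder\'on--Zygmund inequality for $\beta^2v$ gives
\[
H\leq cN^2+M(N+1).
\]
Integration by parts and H\"older's inequality give
\[
N^{16}=-\sum_i\int\bigl\langle v,
\partial_i(\beta^{16}|\partial v|^{14}\partial_iv)\bigr\rangle
\leq c\delta_0N^{14}H+MN^{15}.
\]
Hence $N^2\leq c\delta_0N^2+M(N+1)$. If $c\delta_0\leq\frac12$, this bounds
$N$ and then $H$. So $v_\alpha$ is bounded in $L^8_{2,\loc}$, and a
subsequence converges in $C^1_{\loc}(\Omega)$.

If this subsequence converges in $L^2_{j,\loc}$, with $1\leq j\leq k$, then
the right side of \eqref{eq:Local} converges in $L^2_{j-1,\loc}$, because
$C^0\cap L^2_{j-1}$ is an algebra. Linear elliptic estimates then give
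convergence in $L^2_{j+1,\loc}$. The lemma follows by induction.
\end{proof}

\section{Small eigenvalues and the obstruction bundle}
\label{sec:Eigenvalue}

\subsection{Convergence of eigenvalues and eigensections}
The Kato and Sobolev inequalities give
$\|u\|_4^2\leq c(\|\nabla_Au\|_2^2+\|u\|_2^2)$. Pair \eqref{eq:Weitzenbock}
with $u$ and bound the last term by $c\|F_A^+\|_2\|u\|_4^2$. This shows that
there is a constant $\eps_0>0$, which we now fix, such that
\begin{equation}
\label{eq:Garding}
\|u\|_4^2+\|\nabla_Au\|_2^2\leq c\bigl(\|d_A^*u\|_2^2+\|u\|_2^2\bigr)
\qquad\text{if }\|F_A^+\|_2<\eps_0.
\end{equation}

\begin{prop}
\label{prop:Spectrum}
Suppose that $(A_\alpha,g_\alpha)\to(A,g)$ away from a finite set $S$ and that
$\|F^+_{A_\alpha}\|_2<\eps_0$. Then $\mu_j(A_\alpha)\to\mu_j(A)$ for every
$j$. Orthonormal eigensections $\eta_{\alpha,1},\dots,\eta_{\alpha,j}$ for the
first $j$ eigenvalues converge along a subsequence, in $L^2(X)$ and in
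$L^2_{k+1,\loc}(X\setminus S)$, to orthonormal eigensections for the first $j$
eigenvalues of $D_A$.
\end{prop}

\begin{proof}
By \eqref{eq:Cutoff}, the min-max formula for $\mu_j(A)$ can be computed with
$j$-dimensional spaces of sections vanishing near $S$. On any such space the
Rayleigh quotients for $A_\alpha$ converge uniformly to that for $A$. Hence
$\limsup\mu_j(A_\alpha)\leq\mu_j(A)$.

Starting from any subsequence, we may therefore arrange that
$\mu_i(A_\alpha)\to\nu_i$ for $i\leq j$. By linear interior estimates we may
also arrange that $\eta_{\alpha,i}\to\eta_i$ in
$L^2_{k+1,\loc}(X\setminus S)$. By \eqref{eq:Garding} the $\eta_{\alpha,i}$
are bounded in $L^4(X)$, so they converge in $L^2(X)$ and the $\eta_i$ are
orthonormal. By \eqref{eq:Garding} and \eqref{eq:Cutoff},
$\eta_i\in L^2_1(X)$. The identity $(d_A^*\eta_i,d_A^*u)=\nu_i(\eta_i,u)$
holds for $u$ vanishing near $S$, and so for all $u\in L^2_1(X)$. Thus $D_A$
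has $j$ orthonormal eigensections with eigenvalues at most $\nu_j$, and
$\mu_j(A)\leq\nu_j$.
\end{proof}

\subsection{The obstruction bundle and its section}
\label{subsec:Bundle}
Let $\sU\subset\bar\sB^w_\kappa\times C$ be defined by the first two
conditions in \eqref{eq:Admissible}. It is open by Lemma \ref{lem:Criterion}
and Proposition \ref{prop:Spectrum}. Define
\[
\fV=\{[A,\bx,g,\eta]:[A,\bx,g]\in\sU,\ \eta\in V_A\},\qquad
\fs[A,\bx,g]=\Pi_AF_A^+.
\]
The stabilizer of a reducible connection can act non-trivially on $V_A$. In
calling $\fV$ a vector bundle we therefore mean the following. For every
$o\in X$, the spaces $V_A$ form an $\SO(3)$-equivariant vector bundle over the
ideal connections in $\sU$ with $o\notin\bx$ and with a frame for $\fg_E$ at
$o$; and near irreducible points this descends to an ordinary vector bundle.

\begin{prop}
\label{prop:Bundle}
The family $\fV$ is a continuous vector bundle of rank $n$ over $\sU$, and
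$\fs$ is a continuous section. Both are smooth over
$\sU\cap(\sB^{w,*}_\kappa\times C)$.
\end{prop}

\begin{proof}
Fix a point $[A,\bx,g]$ framed at $o$. We obtain a linear functional on $V_A$
by evaluating at a point of $X\setminus\bx$, transporting the $\fg_E$ factor
to $o$ along a path in $X\setminus\bx$, and taking a component. These
functionals separate the elements of $V_A$, so some $n$ of them give an
isomorphism $\Theta_A:V_A\to\RR^n$. The same paths and components define
$\Theta$ for nearby framed ideal connections, whose ideal points miss the
paths.

Along a convergent sequence the parallel transports converge. By Proposition
\ref{prop:Spectrum}, orthonormal eigenbases of $V_{A_\alpha}$ converge along
subsequences, both pointwise off the ideal points and in $L^2$. It follows
that $\Theta$ is an isomorphism near the given point and that the transition
functions between such trivializations are continuous. So is
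$\Theta\fs=\sum_j(F_A^+,\eta_j)\Theta\eta_j$, because $F^+_{A_\alpha}$ is
bounded in $L^2$ and converges almost everywhere, and hence weakly.

If $A$ is irreducible, two loops at $o$ which miss $\bx$ have non-commuting
holonomies. The group $\SO(3)$ acts freely by conjugation on non-commuting
pairs in $\mathrm U(2)$. A slice for this action selects a frame at $o$ for
all nearby ideal connections, so the trivializations descend.

On a fixed bundle, parallel transport depends smoothly on $A$, and
\begin{equation}
\label{eq:Riesz}
\Pi_A=\frac1{2\pi i}\oint_{|z|=\mu}(z-D_A)^{-1}dz:L^2_{k-1}\to L^2_{k+1}
\end{equation}
depends smoothly on $(A,g)$. This proves the smoothness assertions.
\end{proof}

\section{Existence and uniqueness for the extended equation}
\label{sec:Existence}

\subsection{Linear estimates with point singularities}
Let $\sS_A$ be the space of sections $v$ of $\Lambda^+\otimes\fg_E$ which are
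of class $L^2_{k+1,\loc}$ outside some finite set and have $\|v\|_A<\infty$.
Derivatives of $v$ are computed, and equations for $v$ are imposed, only
outside a finite set. By \eqref{eq:Norms} and \eqref{eq:Cutoff},
$\sS_A\subset L^2_1(X)$.

\begin{lem}
\label{lem:Green}
There is a constant $\eps_1>0$, depending only on $X,g_0,C$, such that if
$\|F_A^+\|_\sharp<\eps_1$ and $v\in\sS_A$, then
\[
\|v\|_A\leq c\bigl(\|D_Av\|_\sharp+\|v\|_2\bigr).
\]
\end{lem}

\begin{proof}
Assume that the right side is finite, and put
$\zeta=(\nabla_A^*\nabla_A+1)v$. By \eqref{eq:Weitzenbock} and
\eqref{eq:Norms},
\begin{equation}
\label{eq:Zeta}
\|\zeta\|_\sharp\leq c\bigl(\|D_Av\|_\sharp
+\|v\|_2^{1/2}\|v\|_A^{1/2}+\eps_1\|v\|_A\bigr).
\end{equation}
Outside a finite set $S$ we have
\[
(\Delta+2)|v|^2=2\langle\zeta,v\rangle-2|\nabla_Av|^2.
\]
The right side is integrable, $|v|^2$ is bounded, and the first two
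derivatives of $\beta_r$ tend to zero in $L^1$. Multiplying test functions by
$\beta_r$, we see that the identity holds on all of $X$ in the sense of
distributions.

Apply $G=(\Delta+2)^{-1}$, whose kernel lies between $c^{-1}\dist^{-2}$ and
$c\dist^{-2}$. Almost everywhere,
\[
|v|^2+2G\bigl(|\nabla_Av|^2\bigr)=2G\langle\zeta,v\rangle
\leq c\|\zeta\|_\sharp\|v\|_\infty.
\]
The function $G(|\nabla_Av|^2)$ is lower semicontinuous by Fatou's lemma, so
it obeys this bound everywhere. Thus $\|v\|_A\leq c\|\zeta\|_\sharp$. Insert
\eqref{eq:Zeta}, take $\eps_1$ small, and absorb the terms containing
$\|v\|_A$.
\end{proof}

\begin{cor}
\label{cor:Linear}
Suppose that $\|F_A^+\|_\sharp<\eps_1$ and $\mu_n(A)<\mu<\mu_{n+1}(A)$. There
is a constant $K$, depending only on $X,g_0,C,\mu,n$, such that:
\begin{enumerate}
\item $\|\Pi_A\xi\|_\infty\leq K\|\xi\|_\sharp$;
\item if $v\in\sS_A$, $v\perp V_A$ and $D_Av+\xi\in V_A$, where
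$\|\xi\|_\sharp<\infty$, then
\[
D_Av+\xi=\Pi_A\xi\qquad\text{and}\qquad\|v\|_A\leq K\|\xi\|_\sharp.
\]
\end{enumerate}
\end{cor}

\begin{proof}
For an orthonormal eigenbasis $\eta_j$ of $V_A$, Lemma \ref{lem:Green} and
\eqref{eq:Norms} give $\|\eta_j\|_A\leq c(\mu\|\eta_j\|_A^{1/2}+1)$, so
$\|\eta_j\|_\infty\leq K$. The formula $\Pi_A\xi=\sum_j(\xi,\eta_j)\eta_j$
thus makes sense for $\xi\in L^1$ and gives (1).

In (2), $D_Av$ is integrable. Pairing it with $\beta_ru$ and using
\eqref{eq:Cutoff}, we obtain $(D_Av,u)=(d_A^*v,d_A^*u)$ for all $u\in\sS_A$.
For $u\in V_A$ the right side is $(v,D_Au)=0$. Hence $D_Av+\xi=\Pi_A\xi$, and
$\|D_Av\|_\sharp\leq K\|\xi\|_\sharp$ by (1). For $u=v$ we get
\[
\mu\|v\|_2^2\leq\|d_A^*v\|_2^2=(D_Av,v)\leq K\|\xi\|_\sharp\|v\|_A.
\]
Substitute these two bounds in Lemma \ref{lem:Green} and absorb $\|v\|_A$.
\end{proof}

\subsection{Uniqueness and compactness of small solutions}
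The Cauchy--Schwarz inequality gives
$\|Q_A(u,v)\|_\sharp\leq c_1\|u\|_A\|v\|_A$ for a fixed constant $c_1$. Let
$K_1$ be the constant of Corollary \ref{cor:Linear}, and set
\[
\delta=\min\{\delta_0,\,1/(4c_1K_1)\},\qquad
\eps=\min\{\eps_1,\,\delta/(4K_1)\}.
\]
This completes the definition of admissibility. For admissible $(A,g)$ and
$t\in[0,1]$, consider the equation
\begin{equation}
\label{eq:Extended}
v\perp V_A,\qquad D_Av+Q_A(v,v)+tF_A^+\in V_A.
\end{equation}
A \emph{small solution} is a solution $v\in\sS_A$ with $\|v\|_A\leq\delta$.

\begin{lem}
\label{lem:Unique}
Equation \eqref{eq:Extended} has at most one small solution. A small solution
satisfies
\[
\|v\|_A\leq2K_1\|F_A^+\|_\sharp<\delta/2,\qquad
\|D_Av+Q_A(v,v)+tF_A^+\|_\infty\leq K\|F_A^+\|_\sharp.
\]
\end{lem}

\begin{proof}
If $v$ and $v'$ are small solutions, apply Corollary \ref{cor:Linear} to
$v-v'$ with $\xi=Q_A(v+v',v-v')$. It gives
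$\|v-v'\|_A\leq\frac12\|v-v'\|_A$, so $v=v'$. Next apply it to $v$ with
$\xi=Q_A(v,v)+tF_A^+$. It gives
$\|v\|_A\leq\frac14\|v\|_A+K_1\|F_A^+\|_\sharp$, which is the first bound. The
second follows from $D_Av+\xi=\Pi_A\xi$ and part (1) of the corollary.
\end{proof}

\begin{lem}
\label{lem:Compact}
Suppose that admissible pairs $(A_\alpha,g_\alpha)$ converge away from $S$ to
an admissible pair $(A,g)$, and that $t_\alpha\to t$. Let
$v_\alpha\in L^2_{k+1}(X)$ be small solutions of \eqref{eq:Extended} for
$(A_\alpha,g_\alpha,t_\alpha)$. Then a subsequence converges in
$L^2_{k+1,\loc}(X\setminus S)$ to a small solution for $(A,g,t)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:Unique}, the sections
\[
\eta_\alpha=D_{A_\alpha}v_\alpha+Q_{A_\alpha}(v_\alpha,v_\alpha)
+t_\alpha F^+_{A_\alpha}\in V_{A_\alpha}
\]
are uniformly bounded. By Proposition \ref{prop:Spectrum} we may assume that
orthonormal bases of $V_{A_\alpha}$ converge to one of $V_A$, and that
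$\eta_\alpha\to\eta\in V_A$, in $L^2(X)$ and $L^2_{k+1,\loc}(X\setminus S)$.
Lemma \ref{lem:Interior} provides a further subsequence with $v_\alpha\to v$
in $L^2_{k+1,\loc}(X\setminus S)$. Then $D_Av+Q_A(v,v)+tF_A^+=\eta$ off $S$,
and $\|v\|_A\leq\delta$ by Fatou's lemma. Finally $v_\alpha\to v$ in $L^2(X)$
by bounded convergence, so $v\perp V_A$.
\end{proof}

\subsection{Existence and smooth dependence}

\begin{proof}[Proof of Theorem \ref{thm:Deform}(1)]
For $v\in L^2_{k+1}$, equation \eqref{eq:Extended} is equivalent to the
vanishing of
\[
\Phi(A,g,t,v)=(D_A+\Pi_A)v+(1-\Pi_A)\bigl(Q_A(v,v)+tF_A^+\bigr)\in L^2_{k-1}.
\]
Indeed, the component of $\Phi$ in $V_A$ is $(D_A+1)\Pi_Av$. The admissible
pairs on a fixed bundle form an open set, on which $\Phi$ is smooth by
\eqref{eq:Riesz}.

The derivative of $\Phi$ in $v$ is a compact perturbation of
$D_A:L^2_{k+1}\to L^2_{k-1}$, so it is Fredholm of index zero. An element $u$
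of its kernel satisfies $u\perp V_A$ and $D_Au+2Q_A(v,u)\in V_A$. If
$\|v\|_A\leq\delta$, Corollary \ref{cor:Linear} gives
$\|u\|_A\leq\frac12\|u\|_A$. The derivative is therefore invertible at every
small solution of class $L^2_{k+1}$.

Fix $(A,g)$ and consider the set of $t\in[0,1]$ for which \eqref{eq:Extended}
has a small solution in $L^2_{k+1}$. It contains $0$. It is open, by the
implicit function theorem and the bound $\|v\|_A<\delta/2$. It is closed, by
Lemma \ref{lem:Compact} with $A_\alpha=A$ and $S=\emptyset$. Hence it contains
$1$. Lemma \ref{lem:Unique} gives \eqref{eq:DeformBound} and uniqueness, and
uniqueness implies equivariance. The implicit function theorem, now in the
variables $(A,g)$, gives smooth dependence.
\end{proof}

\section{Continuity with respect to Uhlenbeck limits}
\label{sec:Continuity}

\subsection{Continuity of the deformation}

\begin{proof}[Proof of Theorem \ref{thm:Deform}(2)]
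Write $\bA_\alpha=[A_\alpha,\bx_\alpha,g_\alpha]$ and $\bA=[A,\bx,g]$. By
Lemma \ref{lem:Compact}, every subsequence of $v(A_\alpha)$ has a further
subsequence converging in $L^2_{k+1,\loc}(X\setminus\bx)$ to a small solution
for $(A,g,1)$. By Lemma \ref{lem:Unique} this solution is $v(A)$. So the whole
sequence converges, and $a_\alpha=d_{A_\alpha}^*v(A_\alpha)$ tends to
$a=d_A^*v(A)$ in $L^2_{k,\loc}(X\setminus\bx)$.

Let $\phi$ be smooth and constant near each point of $\bx$. The Chern--Simons
transgression formula and Stokes' theorem give
\begin{multline*}
\int_X\phi\,\bigl(\fc(\sT\bA_\alpha)-\fc(\bA_\alpha)\bigr)\\
=-\int_Xd\phi\wedge\tr\Bigl(2a_\alpha\wedge F_{A_\alpha}
+a_\alpha\wedge d_{A_\alpha}a_\alpha
+\tfrac23a_\alpha\wedge a_\alpha\wedge a_\alpha\Bigr).
\end{multline*}
As $d\phi$ has compact support in $X\setminus\bx$, the right side converges to
the corresponding expression for $\bA$. Thus $\sT\bA_\alpha\to\sT\bA$ in
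charge. The forms $F^+(A_\alpha+a_\alpha)$ are uniformly bounded by
\eqref{eq:DeformBound} and converge pointwise off $\bx$, so their $L^2$ norms
converge to $\|F^+(A+a)\|_2$. Lemma \ref{lem:Criterion} completes the proof.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Since $H^2_{A_0}=\ker D_{A_0}$, we have $\mu_n(A_0)=0<\mu<\mu_{n+1}(A_0)$.
The moduli space is locally compact and the eigenvalues are continuous, so
every sufficiently small $\sU_0$ qualifies. Take $\sU$, $\fV$ and $\fs$ from
\S\ref{subsec:Bundle}. Then $\sU$ contains $[A,\bx,g]$ for all
$[A,g]\in\bar\sU_0$ and $\bx\in\Sym^\ell(X)$.

We claim that, for small $\lambda_0$, every $\bp\in\barGl$ has the following
properties.
\begin{enumerate}
\item[(a)] The splice $\bga'(\bp)=[A',\bx,g]$ is admissible, so that
\[
\bga(\bp):=\sT\bga'(\bp)=[\hat A,\bx,g]
\]
is defined.
\item[(b)] The point $\bga(\bp)$ lies in $\sU$, and $\Pi_{\hat A}$ is
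injective on $V_{A'}$.
\item[(c)] If $\bp\in\Gl$, then $\hat A$ is irreducible.
\end{enumerate}
It suffices to verify these along a subsequence of any sequence $\bp_\alpha$
whose scales all tend to zero. As $\bar\sU_0$ and $X$ are compact, we may
assume that $\bp_\alpha$ converges to a datum whose scales all vanish. The
splice of that datum is an anti-self-dual point $\bA=[A,\bx,g]\in\sU$, and
$v(A)=0$. By Proposition \ref{prop:Splice} and Lemma \ref{lem:Criterion},
$\bga'(\bp_\alpha)\to\bA$ in the Uhlenbeck topology. Together with
\eqref{eq:Error}, this gives (a) for large $\alpha$.

By Theorem \ref{thm:Deform} and its proof, $\bga(\bp_\alpha)\to\bA$ as well,
under the same bundle identifications. So $\bga(\bp_\alpha)\in\sU$ eventually.
If there were unit vectors in $V_{A'_\alpha}$ orthogonal to
$V_{\hat A_\alpha}$ for infinitely many $\alpha$, Proposition
\ref{prop:Spectrum} would produce a unit vector in $V_A$ orthogonal to $V_A$.
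This proves (b).

For (c), suppose that $\bp_\alpha\in\Gl$ and that the $\hat A_\alpha$ are
reducible. Then $F_{\hat A_\alpha}$ is the product of a closed real two-form
$\omega_\alpha$ and a parallel unit section of $\fg_E$. Write
$\omega_\alpha=h_\alpha+d\theta_\alpha$ with $h_\alpha$ harmonic. The
$h_\alpha$ are bounded in $L^2$, and hence in $C^0$. By Stokes' theorem and
the orthogonality of $h_\alpha^+$ and $d^+\theta_\alpha$,
\[
\|d\theta_\alpha\|_2^2=2\|d^+\theta_\alpha\|_2^2
\leq2\|F^+_{\hat A_\alpha}\|_2^2\to0.
\]
The limit of the measures $|\omega_\alpha|^2dV$ therefore has no atoms. But
this limit is $\fe(\bA)$, which has atoms because $\ell\geq1$. The claim is
proved.

Assertion (1) now follows from (a), (c), Proposition \ref{prop:Splice} and
Theorem \ref{thm:Deform}. Assertion (2) follows from (1), (b) and Proposition
\ref{prop:Bundle}. For (3), recall that
$\bchi(\bp)=\Pi_{\hat A}F^+_{\hat A}$ and that $F^+_{\hat A}\in V_{A'}$ by
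construction. By (b), $\bchi(\bp)=0$ exactly when $F^+_{\hat A}=0$. The zeros
of $\bchi$ in $\Gl$ are thus mapped into $M^w_\kappa(X,C)\cap\sU$, and by
continuity their limits are mapped into $\bar M^w_\kappa(X,C)\cap\sU$.
\end{proof}

\end{document}
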